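\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}

\begin{document}

\title{Wide shadows and Dyer's path conjecture for biclosed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer conjectured that the join of two biclosed sets of positive roots of a Coxeter group consists of the roots whose reflections can be reached from the identity by an increasing Bruhat path with labels in the union. Gao, Peng, and Xu proved this when the union lies in an inversion set, and in particular for finite groups. We disprove the conjecture. Using root subsystems cut out by hyperplanes, which we call wide shadows, we show that it fails for every infinite irreducible Coxeter group of rank at least three, except possibly for the triangle groups $(2,4,4)$ and $(2,3,q)$. Thus an irreducible group of rank at least four satisfies the conjecture if and only if it is finite.

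We also show that no finite number of iterations of Dyer's construction repairs the conjecture. On the other hand, in simply laced type a single iteration reaches every small root in the closure of the union.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$ and positive roots $\Phi^+$. A subset of $\Phi^+$ is \emph{closed} if it contains every root that is a nonnegative combination of two of its elements, and \emph{biclosed} if its complement is closed as well. Ordered by inclusion, the biclosed sets form the \emph{extended weak order} $\Bic(W)$. Its finite members are the inversion sets of the elements of $W$. Dyer conjectured that $\Bic(W)$ is a complete lattice in which joins are closures of unions \cite{Dyer19}. Barkley and Speyer proved this in affine type \cite{BS}, and the lattice property in rank three was proved in \cite{BDHMMS}.

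This article concerns a second conjecture of Dyer, which gives a formula for the join. For $A\subseteq\Phi^+$, let $\D(A)$ be the set of $\gamma\in\Phi^+$ for which there are $\beta_1,\ldots,\beta_k\in A$ with
\[ s_\gamma=s_{\beta_1}\cdots s_{\beta_k}\qquad\text{and}\qquad \ell(s_{\beta_1})<\ell(s_{\beta_1}s_{\beta_2})<\cdots<\ell(s_{\beta_1}\cdots s_{\beta_k}). \]

\begin{conjecture}[{\cite[\S 2.8]{Dyer19}}]\label{conj}
If $\Gamma,\Lambda\in\Bic(W)$, then $\D(\Gamma\cup\Lambda)$ is the join of $\Gamma$ and $\Lambda$ in $\Bic(W)$.
\end{conjecture}

Biagioli and Perrone proved Conjecture~\ref{conj} for symmetric and dihedral groups \cite{BP}. Dermenjian showed that iterating $\D$ on the union of two inversion sets yields the inversion set of the join, when this join exists in $W$ \cite{Der}. Recently, Gao, Peng, and Xu \cite{GPX} and Lim \cite{Lim} proved the conjecture for all finite groups. The result of \cite{GPX} applies in any Coxeter group as long as $\Gamma\cup\Lambda$ is contained in an inversion set. The unbounded case is left open there.

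Our terminology comes from the work of Garver, McConville, and Mousavand on biclosed sets of strings \cite{GMM}. They restrict the torsion classes and wide subcategories of an algebra on a doubled quiver to a chosen class of modules. The resulting \emph{torsion shadows} are the biclosed sets, and the resulting \emph{wide shadows} record certain intervals of biclosed sets and are controlled by their simple objects. Dana, Speyer, and Thomas proposed using shadows to study $\Bic(W)$ \cite{DST}. We use the two names for analogous sets of roots cut out by a linear functional, which make sense for every Coxeter group and need no module theory. We show that a failure of Conjecture~\ref{conj} among the simple roots of a wide shadow lifts to $W$. This is useful because wide shadows are much more varied than parabolic subsystems. They can be infinite when every proper parabolic subgroup is finite, and they can have infinitely many simple roots.

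Our first result disproves the conjecture. The \emph{triangle group} $(p,q,r)$ is the Coxeter group of rank three whose Coxeter matrix has off-diagonal entries $p,q,r$.

\begin{theorem}\label{thm_main_1}
Suppose that $W$ has an infinite irreducible component of rank at least three, other than the triangle groups $(2,4,4)$ and $(2,3,q)$ with $6\le q\le\infty$. Then there are $\Gamma,\Lambda\in\Bic(W)$ such that $\D(\Gamma\cup\Lambda)$ is not closed.
\end{theorem}

Together with the finite case \cite{GPX,Lim}, this gives the following.

\begin{corollary}
An irreducible Coxeter group of rank at least four satisfies Conjecture~\ref{conj} if and only if it is finite.
\end{corollary}

We do not decide whether the excluded triangle groups satisfy the conjecture. Our counterexamples do not affect Dyer's lattice conjecture, since the roots that $\D$ misses lie in the closure of $\Gamma\cup\Lambda$.

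In view of \cite{Der}, one might hope to replace $\D$ by an iterate $\D^m$. This fails even if $m$ is allowed to depend on $W$, $\Gamma$, and $\Lambda$.

\begin{theorem}\label{thm_main_2}
There is a Coxeter group $W$ of rank five with $\Gamma,\Lambda\in\Bic(W)$ such that none of the sets $\D^m(\Gamma\cup\Lambda)$, $m\ge 0$, is closed.
\end{theorem}

Finally, a shadow of the conjecture does survive. Let $\Sigma$ be the set of small roots of Brink and Howlett \cite{BH}, which is all of $\Phi^+$ when $W$ is finite. Write $\overline{A}$ for the smallest closed set containing $A$. We call $W$ \emph{simply laced} if all off-diagonal entries of its Coxeter matrix lie in $\{2,3,\infty\}$.

\begin{theorem}\label{thm_main_3}
Let $W$ be simply laced. Then $\overline{A}\cap\Sigma\subseteq\D(A)$ for every $A\subseteq\Phi^+$. If $\Gamma$, $\Lambda$, and $\overline{\Gamma\cup\Lambda}$ are biclosed, then
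\[ (\Gamma\vee\Lambda)\cap\Sigma=\D(\Gamma\cup\Lambda)\cap\Sigma. \]
\end{theorem}

No boundedness is assumed here. By \cite{BS}, the second assertion applies to every pair of biclosed sets in types $\widetilde A$, $\widetilde D$, and $\widetilde E$.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:paths} collects general facts on Bruhat paths. Shadows are defined in Section~\ref{sec:shadows}. In Section~\ref{sec:three} we find two obstructions of rank three, and in Section~\ref{sec:higher} we locate them in groups of higher rank, which proves Theorem~\ref{thm_main_1}. Theorems~\ref{thm_main_2} and~\ref{thm_main_3} are proved in Sections~\ref{sec:iterate} and~\ref{sec:small}.

\section{Coxeter group preliminaries}\label{sec:prelim}

\subsection*{Notation and conventions}
Our general reference is \cite{BB}. For distinct $s,t\in S$, let $m_{st}$ be the order of $st$ and put $k_{st}:=2\cos(\pi/m_{st})$, so that $k_{st}=2$ when $m_{st}=\infty$. The Coxeter graph has an edge of \emph{weight} $k_{st}$ whenever $k_{st}>0$. Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$ and the symmetric bilinear form given by $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-k_{st}$. The root system is $\Phi=\Phi^+\sqcup-\Phi^+$, and $s_\beta(v)=v-(v,\beta)\beta$ for $\beta\in\Phi$. We write $\beta>0$ for $\beta\in\Phi^+$. The \emph{height} $\hgt(v)$ is the sum of the coordinates of $v$.

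For $x\in W$ and $\beta>0$, one has $\ell(xs_\beta)>\ell(x)$ if and only if $x\beta>0$. The \emph{inversion set} $N(w):=\{\beta>0\mid w^{-1}\beta<0\}$ is biclosed. For $J\subseteq S$, the roots of the standard parabolic subgroup $W_J$ form the set $\Phi_J$ of all roots in the span of $\{\alpha_s\}_{s\in J}$, and $N(w)\subseteq\Phi_J$ for $w\in W_J$. The identity of $W$ is denoted by $e$.

\subsection{Reflection subgroups}
Let $\Psi\subseteq\Phi$ satisfy $s_\beta\Psi=\Psi$ for all $\beta\in\Psi$. Put $\Psi^+:=\Psi\cap\Phi^+$ and $W_\Psi:=\langle s_\beta\mid\beta\in\Psi\rangle$. The \emph{simple roots} of $\Psi$ are the elements of
\[ \Sim(\Psi):=\{\beta\in\Psi^+\mid N(s_\beta)\cap\Psi=\{\beta\}\}. \]
This set may be infinite and linearly dependent.

\begin{theorem}[\cite{Deo,Dyer90,Dyer91}]\label{thm_subgroups}
The reflections in the roots of $\Sim(\Psi)$ are Coxeter generators of $W_\Psi$, and the following hold.
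\begin{enumerate}
\item The reflections of this Coxeter system are the $s_\beta$ with $\beta\in\Psi^+$. Each such $\beta$ is a nonnegative combination of elements of $\Sim(\Psi)$.
\item For distinct $\beta,\beta'\in\Sim(\Psi)$, one has $(\beta,\beta')=-2\cos(\pi/m)$ if $s_\beta s_{\beta'}$ has finite order $m$, and $(\beta,\beta')\le-2$ otherwise.
\item For $x\in W_\Psi$ and $\beta\in\Psi^+$, the element $xs_\beta$ is longer than $x$ with respect to these generators if and only if $x\beta>0$.
\end{enumerate}
\end{theorem}

\section{Bruhat paths}\label{sec:paths}

In this section, we prove three lemmas about the paths in the definition of $\D$.

\begin{definition}
Let $A\subseteq\Phi^+$. An \emph{$A$-path} to $x\in W$ is a sequence $e=x_0,x_1,\ldots,x_k=x$ such that $x_i=x_{i-1}s_{\beta_i}$ with $\beta_i\in A$ and $\delta_i:=x_{i-1}\beta_i>0$. We call the $\beta_i$ its \emph{labels} and the $\delta_i$ its \emph{walls}. Let $\tau(A)$ be the set of endpoints of $A$-paths.
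\end{definition}

Thus $\D(A)=\{\gamma>0\mid s_\gamma\in\tau(A)\}$, and $A\subseteq\D(A)$. An \emph{$A$-predecessor} of $x$ is an element $xs_\beta$ with $\beta\in A$ and $x\beta<0$. Every element of $\tau(A)\setminus\{e\}$ has an $A$-predecessor in $\tau(A)$. Once positive roots are identified with reflections, these notions depend only on the Coxeter system, and they make sense in infinite rank.

\begin{lemma}\label{lem_cone}
Let $\theta\in V^*$ be nonnegative on $A$, and let $\gamma\in\D(A)$. Then $\theta(\gamma)\ge0$. If $\theta(\gamma)=0$, then $\theta$ vanishes on all labels of every $A$-path to $s_\gamma$.
\end{lemma}

\begin{proof}
Extend the form to $V\oplus\mathbb{R}z$ by $(z,v)=\theta(v)$ for $v\in V$ and $(z,z)=0$. The reflections in the $\alpha_s$ still satisfy the Coxeter relations, because $\alpha_s$ and $\alpha_t$ span a positive definite plane when $m_{st}<\infty$. So $W$ acts on this space, with $s_\beta z=z-\theta(\beta)\beta$. For an $A$-path to $s_\gamma$ we obtain
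\[ \theta(\gamma)\gamma=z-s_\gamma z=\sum_i(x_{i-1}z-x_iz)=\sum_i\theta(\beta_i)\delta_i. \]
Both assertions follow by taking heights.
\end{proof}

The next lemma is a form of the lifting property of Bruhat order.

\begin{lemma}\label{lem_left}
If $s\in S$ and $\alpha_s\in A$, then $s\tau(A)=\tau(A)$.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_k$ be an $A$-path. Recall that $s$ permutes $\Phi^+\setminus\{\alpha_s\}$. If no wall equals $\alpha_s$, then $e,sx_0,\ldots,sx_k$ is an $A$-path. Otherwise, let $i$ be maximal with $\delta_i=\alpha_s$. Then $sx_i=x_{i-1}$, so $x_0,\ldots,x_{i-1},sx_{i+1},\ldots,sx_k$ is an $A$-path to $sx_k$.
\end{proof}

The last lemma is known from the theory of twisted Bruhat orders of Dyer and Edgar; see \cite{Edgar}. We include a proof for completeness.

\begin{lemma}\label{lem_upper}
If $B$ is biclosed and $A\subseteq B$, then $\D(A)\subseteq B$.
\end{lemma}

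\begin{proof}
Let $P:=B\cup-(\Phi^+\setminus B)$. Since $B$ is biclosed, no three elements of $P$ satisfy a linear relation with positive coefficients. Let $\chi\colon\Phi\to\{\pm1\}$ equal $1$ on $P$ and $-1$ on $-P$, and put $f(x):=\sum_{\varepsilon\in N(x^{-1})}\chi(\varepsilon)$.

Suppose that $\beta\in P$ and $x\beta>0$. Then $f(xs_\beta)-f(x)$ is the sum of $\chi$ over the finite set
\[ E:=\{\varepsilon\in\Phi\mid x\varepsilon>0,\ xs_\beta\varepsilon<0\}. \]
The map $\varepsilon\mapsto\varepsilon':=-s_\beta\varepsilon$ is an involution of $E$ whose only fixed point is $\beta$. We have $\varepsilon+\varepsilon'=(\varepsilon,\beta)\beta$, and applying $x$ shows that $(\varepsilon,\beta)>0$. Hence at least one of $\varepsilon,\varepsilon'$ lies in $P$, and so $f(xs_\beta)>f(x)$.

It follows that $f(s_\gamma)>f(e)$ for $\gamma\in\D(A)$. If $\gamma\in\Phi^+\setminus B$, then taking $x=s_\gamma$ and $\beta=-\gamma$ gives the opposite inequality.
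\end{proof}

\section{Torsion shadows and wide shadows}\label{sec:shadows}

In this section, we set up the passage from a wide shadow to the ambient root system.

\begin{definition}
The \emph{torsion shadow} and the \emph{wide shadow} of $\theta\in V^*$ are
\[ \fT_\theta:=\{\beta\in\Phi^+\mid\theta(\beta)>0\}\qquad\text{and}\qquad\fW_\theta:=\{\beta\in\Phi\mid\theta(\beta)=0\}. \]
\end{definition}

Theorem~\ref{thm_subgroups} applies to $\fW_\theta$. As $\Phi$ is countable, $\Phi\cap U$ is a wide shadow for every subspace $U\subseteq V$.

\begin{remark}
These sets are classical, and the names record an analogy. In simply laced type, regard $V$ as the space of dimension vectors of the preprojective algebra. The modules on whose nonzero quotients $\theta$ is positive form a torsion class, and the $\theta$-semistable modules form a wide subcategory \cite{King,BKT}. Intersect them, as in \cite{GMM}, with the class of modules whose dimension vectors lie in $\Phi$. The dimension vectors that remain lie in $\fT_\theta$ and $\fW_\theta$, respectively. Part (1) of the next proposition is the numerical counterpart of lifting a torsion class from a wide subcategory.
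\end{remark}

Fix $\Pi\subseteq\Sim(\fW_\theta)$. Let $W'$ be the Coxeter group with generators $\{s_\beta\mid\beta\in\Pi\}$, and put $\Phi':=W'\Pi$. For $u\in W'$, Theorem~\ref{thm_subgroups} identifies $N'(u):=N(u)\cap\fW_\theta$ with the inversion set of $u$ in $W'$. We write $\D'$ for the operator $\D$ of $W'$, acting on subsets of $\Phi'^+$.

\begin{proposition}\label{prop_lift}
With this notation, the following hold.
\begin{enumerate}
\item For each $u\in W'$, the set $\fT_\theta\cup N'(u)$ is biclosed in $\Phi^+$.
\item For each $A\subseteq\Phi'^+$ and $m\ge0$, one has $\D^m(\fT_\theta\cup A)\cap\fW_\theta=(\D')^m(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that a root $\gamma$ is a strictly positive combination of two elements of the set. If $\theta$ is positive on one of them, then $\gamma\in\fT_\theta$. Otherwise $\gamma\in N'(u)$, because $N(u)$ is closed. The same argument, applied to $-\theta$ and $\Phi^+\setminus N(u)$, shows that the complement is closed.

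(2) Put $A_m:=\D^m(\fT_\theta\cup A)$. By Lemma~\ref{lem_cone}, $\theta$ is nonnegative on each $A_m$. Assume the assertion for $m$, and let $\gamma\in\fW_\theta^+$. By the same lemma, every $A_m$-path to $s_\gamma$ has its labels in $A_m\cap\fW_\theta=(\D')^m(A)$. Such a path stays in $W'$, which forces $\gamma\in\Phi'$. By Theorem~\ref{thm_subgroups}(3), the paths with these labels are the same in $W$ and in $W'$. This proves the assertion for $m+1$.
\end{proof}

\section{Two obstructions of rank three}\label{sec:three}

\begin{definition}
An \emph{obstruction} in $\Phi$ is a triple $\alpha_a,\alpha_b,\alpha_c$ of distinct simple roots of some wide shadow whose reflections $a,b,c$ satisfy one of the following conditions:
\begin{itemize}
\item[(O1)] $m_{ab},m_{bc},m_{ac}\ge3$;
\item[(O2)] $m_{ac}=2$, $m_{ab}\ge4$, and $m_{bc}\ge5$.
\end{itemize}
Here $m_{ab}$ is the order of $ab$, and so on, and infinite orders are allowed.
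\end{definition}

\begin{theorem}\label{thm_obstruction}
If $\Phi$ contains an obstruction, then there are $\Gamma,\Lambda\in\Bic(W)$ such that $\D(\Gamma\cup\Lambda)$ is not closed.
\end{theorem}

We prove one lemma for each type of obstruction. Both are statements about the Coxeter system with generators $a,b,c$, so we compute in its standard representation.

\begin{lemma}\label{lem_O1}
Assume {\rm(O1)}, and let $A=\{\alpha_a,\alpha_b,a\alpha_c\}=N(ac)\cup N(b)$. Then $ab\alpha_c\notin\D(A)$.
\end{lemma}

\begin{proof}
The reflection in $ab\alpha_c$ is $abcba$. By Lemma~\ref{lem_left}, it suffices to show that $cba\notin\tau(A)$. The positive roots that $cba$ makes negative are $\alpha_a$, $a\alpha_b$, and $ab\alpha_c$. Comparing supports shows that only the first lies in $A$. So the only $A$-predecessor of $cba$ is $cb$. For $cb$ the corresponding roots are $\alpha_b$ and $b\alpha_c$, so its only $A$-predecessor is $c$. Finally, $c$ has no $A$-predecessor.
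\end{proof}

\begin{example}\label{ex_A2}
In type $\widetilde A_2$, take $\Gamma=\{\alpha_a,\alpha_a+\alpha_c\}$ and $\Lambda=\{\alpha_b\}$. Any closed set containing both contains $\alpha_a+\alpha_b$, and therefore also the root
\[ \gamma=(\alpha_a+\alpha_b)+(\alpha_a+\alpha_c)=ab\alpha_c. \]
By Lemma~\ref{lem_O1}, $\gamma\notin\D(\Gamma\cup\Lambda)$. This already disproves Conjecture~\ref{conj}. Note that $\gamma$ is the dimension vector of the string that visits $a,b,c,a$ on the oriented $3$-cycle. This string revisits a vertex, which cannot happen over the brick gentle algebras of \cite{GMM}.
\end{example}

\begin{lemma}\label{lem_O2}
Assume {\rm(O2)}, and let $A=\{\alpha_a,\alpha_b,b\alpha_c\}=N(bc)\cup N(a)$. Then $bacb\alpha_c\notin\D(A)$.
\end{lemma}

\begin{proof}
The reflection in this root is $ba\cdot cbcbc\cdot ab$. By Lemma~\ref{lem_left}, it suffices to show that $x:=cbcbc\cdot ab$ is not in $\tau(A)$.

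Put $q:=m_{bc}$. For $1\le j<q$, let $d_j$ be the alternating word in $b,c$ of length $j$ that ends in $c$. For $g\in\langle a,b\rangle$ of length at most three, write $[j,g]:=d_jg$. We determine the $A$-predecessors of $[j,g]$.

The element $d_j$ is minimal in $d_j\langle a,b\rangle$, and $g$ has a unique reduced word because $m_{ab}\ge4$. So the labels $\alpha_a$ and $\alpha_b$ give only the following predecessor:
\begin{itemize}
\item[(i)] if $g\ne e$, the element obtained by deleting the last letter of $g$.
\end{itemize}

For the label $b\alpha_c$, consider the positive root $gb\alpha_c$, whose $\alpha_c$-coefficient is $1$. If its $\alpha_a$-coefficient is nonzero, then $d_j$ keeps it positive. Otherwise, having norm $2$, it equals $\alpha_c$ or $b\alpha_c$. The stabilizer of $\alpha_c$ in $\langle a,b\rangle$ is $\langle a\rangle$, since $(\alpha_c,\alpha_a)=0>(\alpha_c,\alpha_b)$. Hence $gb\alpha_c=\alpha_c$ exactly when $g\in\{b,ab\}$, and $gb\alpha_c=b\alpha_c$ exactly when $g\in\{e,bab\}$. Now $d_j\alpha_c$ is always negative, while $d_jb\alpha_c$ is negative only for $j=q-1$. The remaining predecessors are therefore:
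\begin{itemize}
\item[(ii)] if $g\in\{b,ab\}$, the element $d_jcg$;
\item[(iii)] if $g\in\{e,bab\}$ and $j=q-1$, the element $d_j\cdot bcb\cdot g=[j-1,g]$.
\end{itemize}

Let $X$ consist of the elements $[j,e]$ with $1\le j\le\min(5,q-1)$, the elements $[3,b]$, $[3,ba]$, $[3,bab]$, and in addition
\[ [5,a],\ [5,ab]\quad\text{if }q\ge6,\qquad\qquad[4,b],\ [4,ba],\ [4,bab]\quad\text{if }q=5. \]
We have $x=[5,ab]$ if $q\ge6$ and $x=[4,bab]$ if $q=5$, so $x\in X$. Rule (i) preserves $X$. So does rule (iii), which applies only when $j=q-1\ge4$. The instances of rule (ii) are
\[ [5,ab]\mapsto[3,bab],\qquad[4,b]\mapsto[2,e],\qquad[3,b]\mapsto[1,e]. \]
Thus $X$ is closed under taking $A$-predecessors. Since $e\notin X$, no element of $X$ lies in $\tau(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_obstruction}]
Let $\Pi=\{\alpha_a,\alpha_b,\alpha_c\}\subseteq\Sim(\fW_\theta)$ be an obstruction. In case (O1), put $u=ac$, $v=b$, and $\gamma=ab\alpha_c$. In case (O2), put $u=bc$, $v=a$, and $\gamma=bacb\alpha_c$. Define
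\[ \Gamma:=\fT_\theta\cup N'(u)\qquad\text{and}\qquad\Lambda:=\fT_\theta\cup N'(v). \]
By Proposition~\ref{prop_lift} and the two lemmas, these sets are biclosed and $\gamma\notin\D(\Gamma\cup\Lambda)$.

It remains to see that $\gamma\in\overline{\Gamma\cup\Lambda}$. Put $g=a$ in case (O1) and $g=ba$ in case (O2). Then $g\alpha_c\in\Gamma$, and $g\alpha_b$ is a nonnegative combination of $\alpha_a,\alpha_b\in\Gamma\cup\Lambda$. Moreover, $g^{-1}\gamma$ is a nonnegative combination of $\alpha_b$ and $\alpha_c$. So $\gamma$ is a nonnegative combination of two roots in the closure.
\end{proof}

\section{Obstructions in higher rank}\label{sec:higher}

We now show that the obstructions cannot be avoided in rank four and above.

\begin{theorem}\label{thm_higher}
If $W$ is infinite, irreducible, and of rank at least four, then $\Phi$ contains an obstruction.
\end{theorem}

Most of the required wide shadows come from the numbers game \cite[\S4.3]{BB}. Fix $J\subseteq S$ and $r\in S\setminus J$. The \emph{position} of $w\in W_J$ is the vector $\mu=(\mu_s)_{s\in J}$ with $\mu_s:=-(\alpha_r,w\alpha_s)$. The position of $e$ is $(k_{rs})_{s\in J}$. Replacing $w$ by $ws$ is called \emph{firing} $s$. It negates $\mu_s$ and adds $k_{st}\mu_s$ to each other entry $\mu_t$.

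\begin{lemma}\label{lem_game}
If some position is positive at two adjacent nodes $s,t\in J$, then $\Phi$ contains an obstruction of type {\rm(O1)}.
\end{lemma}

\begin{proof}
Let $w\in W_J$ have such a position. Since $\alpha_r$ pairs nonpositively with $\Phi_J^+$, the roots $w\alpha_s$ and $w\alpha_t$ are positive. Let $U$ be the span of $\alpha_r$, $w\alpha_s$, and $w\alpha_t$. These three roots have pairwise negative inner products, so we need only check that they are simple in $\Phi\cap U$.

This is clear for $\alpha_r$. For $\beta\in\{w\alpha_s,w\alpha_t\}$, we have
\[ N(s_\beta)\cap U\subseteq\Phi_J^+\cap U=w\Phi^+_{\{s,t\}}, \]
and $s_\beta$ permutes $w\Phi^+_{\{s,t\}}\setminus\{\beta\}$. Hence $N(s_\beta)\cap U=\{\beta\}$.
\end{proof}

\begin{lemma}\label{lem_table}
Let $J$ be a path with nodes $1,2,\ldots$, and let $\varphi=2\cos(\pi/5)$. In each row of the following table, firing the listed nodes from left to right gives a position that is positive at two adjacent nodes. Here $k,h\ge1$.
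\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l|l}
 & weights & start & firings & result\\ \hline
1 & $(k,h)$, $k>1$ & $(0,1,0)$ & $21$ & $(-k,\,k^2-1,\,h)$\\
2 & $(k,h)$, $k,h>1$ & $(1,0,0)$ & $123$ & $(k^2-1,\,k(h^2-1),\,-kh)$\\
3 & $(k,1)$, $k^2>2$ & $(1,0,0)$ & $121$ & $(1-k^2,\,k^3-2k,\,k)$\\
4 & $(1,h)$, $h^2\ge3$ & $(1,0,0)$ & $12323$ & $(h^2-1,\,h^4-3h^2+1,\,2h-h^3)$\\
5 & $(1,1,\varphi)$ & $(1,0,0,0)$ & $1234342343$ & $(\varphi,1,-1,0)$\\
6 & $(1,1,\varphi)$ & $(0,1,0,0)$ & $2343$ & $(1,\varphi,-\varphi,1)$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Each row is a direct computation, using $\varphi^2=\varphi+1$ in the last two. For instance, in row~5 the first three firings give $(0,0,-1,\varphi)$, and the subsequent positions are
\begin{gather*}
(0,0,\varphi,-\varphi),\quad(0,\varphi,-\varphi,1),\quad(0,\varphi,0,-1),\quad(\varphi,-\varphi,\varphi,-1),\\
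(\varphi,0,-\varphi,\varphi),\quad(\varphi,0,1,-\varphi),\quad(\varphi,1,-1,0).\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{lem_affine}
If $W$ is irreducible, affine, and of rank at least four, then $\Phi$ contains an obstruction of type {\rm(O1)}.
\end{lemma}

\begin{proof}
By the classification, there are $s,t\in S$ with $m_{st}=3$. Let $U$ be spanned by $\alpha_s$, $\alpha_t$, and the radical of the form. View $W$ as a Euclidean reflection group. The roots in $U$ correspond to the mirrors whose normals lie in the plane spanned by the normals of $s$ and $t$.

The normal directions of all mirrors are those of an irreducible crystallographic root system of rank at least three. This system has no subsystem of type $G_2$, so it meets the plane in a system of type $A_2$. The mirrors of $\Phi\cap U$ therefore form three infinite parallel families at angles $\pi/3$, and they generate a reflection group of type $\widetilde A_2$. Its three simple roots form an obstruction.
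\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}]
Suppose first that the Coxeter graph has a cycle. Choose an induced cycle and a node $r$ on it, and let $J$ be the remaining path. The initial position is positive at both ends of $J$ and zero elsewhere. Firing nodes successively from one end moves a positive entry next to the other end, so Lemma~\ref{lem_game} applies.

From now on the graph is a tree. If $J$ is connected and $r\notin J$ is adjacent to $J$, then the initial position is a positive multiple of a coordinate vector.

Suppose that some connected $J$ with three nodes generates an infinite group. Its weights satisfy $k^2+h^2\ge4$. Choose $r\notin J$ adjacent to $J$. After possibly reversing the path, one of rows 1--4 of Lemma~\ref{lem_table} applies, and Lemma~\ref{lem_game} gives an obstruction.

In the remaining case, choose a minimal $K\subseteq S$ with $W_K$ infinite. Then $K$ is connected and $|K|\ge4$. An obstruction in $\Phi_K$ is also one in $\Phi$, so we may assume that $K=S$. All proper standard parabolic subgroups are now finite, so $W$ is affine or appears in Lann\'er's list of compact hyperbolic simplex groups \cite[\S6.9]{Davis}. Lemma~\ref{lem_affine} handles the affine groups. The trees of rank at least four in Lann\'er's list are
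\[ [3,5,3],\quad[5,3^{1,1}],\quad[5,3,3,m]\ \ (m=3,4,5),\quad[5,3,3^{1,1}],\quad[5,3,m]\ \ (m=4,5). \]
The brackets list the labels $m_{st}$ along a path, and $3^{1,1}$ denotes a final fork with two edges labeled $3$.

For the first four families, let $r$ be a leaf at the right end and put $J=S\setminus\{r\}$. Rows 3, 1, 5, and 6 of Lemma~\ref{lem_table} apply, respectively.

For $[5,3,m]$, number the simple roots along the path, and let $U$ be the span of $\alpha_1$, $\alpha_2+\alpha_3$, and $\alpha_4$. The set $N(s_{\alpha_2+\alpha_3})=\{\alpha_2,\alpha_3,\alpha_2+\alpha_3\}$ meets $U$ only in $\alpha_2+\alpha_3$. So the three roots are simple in $\Phi\cap U$. Their reflections generate the triangle group $(2,m,5)$, which gives an obstruction of type (O2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main_1}]
By Theorem~\ref{thm_obstruction}, it suffices to find an obstruction in the given component. In rank at least four, this is Theorem~\ref{thm_higher}. In rank three, the Coxeter graph is either a triangle or a path with labels $p\le q$ such that $1/p+1/q\le1/2$. After the exclusions in the statement, a path has $p\ge4$ and $q\ge5$. In both cases, the three simple roots of the component form an obstruction.
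\end{proof}

\section{Iterating Dyer's construction}\label{sec:iterate}

We prove Theorem~\ref{thm_main_2} by first working in infinite rank and then finding the resulting example inside a wide shadow of a group of rank five.

Let $W_\infty$ be the universal Coxeter group on generators $b,s_1,s_2,\ldots$, so that the only relations say that the generators are involutions. Its elements are the words with no two equal adjacent letters. We identify a nonempty such word $pr$, with last letter $r$, with the positive root $p\alpha_r$. This is a bijection, and the corresponding reflection is the reduced palindrome $prp^{-1}$.

It is convenient to describe paths through the inverses of their vertices. A positive root $\beta$ satisfies $\ell(s_\beta y)<\ell(y)$ exactly when it is a prefix of $y$. In that case, $s_\beta y$ is obtained from $y$ by deleting the last letter of this prefix and cancelling equal adjacent letters. Put
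\[ A_\infty:=\{b\}\cup\{s_1\cdots s_i\mid i\ge1\}\qquad\text{and}\qquad\gamma_k:=s_1\cdots s_kb\quad(k\ge0), \]
where the words are read as roots. Call a word \emph{ordered} if, for every $i\ge1$, each occurrence of $s_{i+1}$ has an occurrence of $s_i$ somewhere to its left.

\begin{lemma}\label{lem_ordered}
If all roots in $A$ are ordered, then so is $x^{-1}$ for each $x\in\tau(A)$, and so are all roots in $\D(A)$.
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be the inverses of consecutive vertices of an $A$-path, with label $pr$. There is a factorization $p=p_0p_1$ and a word $z$ such that $y=p_0z$ and $y'=p_0p_1rp_1^{-1}z$ as reduced words. If $y$ is ordered, then so is $y'$, because $pr$ is ordered and every letter of $p_1^{-1}$ already occurs in $p$. The first assertion follows by induction. The second follows because each root is a prefix of its reflection.
\end{proof}

\begin{lemma}\label{lem_slow}
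For every $m\ge0$, the root $\gamma_{m+1}$ does not lie in $\D^m(A_\infty)$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $F_k$ consist of the word $\gamma_k$ and all reduced words beginning with $\gamma_ks_k$ or $\gamma_ks_{k+1}$. We show by induction on $m$ that $A:=\D^m(A_\infty)$ is disjoint from $F_k$ for all $k>m$. This is clear for $m=0$. Assume it for some $m$.

Let $k>m$, and suppose that $y^{-1}\in\tau(A)$, where $y$ begins with $\gamma_ks_k$ or $\gamma_ks_{k+1}$. The last label of an $A$-path to $y^{-1}$ is a prefix of $y$. All prefixes of length greater than $k$ lie in $F_k$, so this label is $s_1\cdots s_i$ for some $i\le k$. Deleting this letter $s_i$ causes no cancellation, and the result is ordered by Lemma~\ref{lem_ordered}. This is possible only if $i=k$ and $y$ begins with $\gamma_ks_k$. In particular,
\begin{equation}\label{eq_dead}
\text{no word $y$ with $y^{-1}\in\tau(A)$ begins with $\gamma_ks_{k+1}$ for $k>m$.}
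\end{equation}

Now let $k>m+1$, and suppose that $\D(A)$ contains a root in $F_k$. Its reflection $y=y^{-1}$ begins with $\gamma_ks_k$ or $\gamma_ks_{k+1}$. By the preceding paragraph, the inverse of the penultimate vertex of an $A$-path to $y$ begins with $\gamma_{k-1}s_k$. This contradicts \eqref{eq_dead} for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main_2}]
Let $J=\{s,t,s',t'\}$, and let $W_J=\langle s,t\rangle\times\langle s',t'\rangle$ be a product of two infinite dihedral groups. Let $W$ be the free product $W_J*\langle r\rangle$, where $r$ is a fifth simple reflection. Put
\[ U:=\operatorname{span}(\alpha_r,\ \alpha_s+\alpha_{s'},\ \alpha_t+\alpha_{t'}), \]
and choose $\theta$ with $\fW_\theta=\Phi\cap U$.

The infinite group $G:=\langle ss',tt'\rangle$ preserves $U$, since every vector in $U$ pairs equally with $\alpha_s$ and $\alpha_{s'}$, and equally with $\alpha_t$ and $\alpha_{t'}$. Every root of $\Phi_J$ is supported on $\{s,t\}$ or on $\{s',t'\}$, so $\Phi_J\cap U=\emptyset$. Hence $G$ preserves $\fW_\theta^+$ and therefore permutes $\Sim(\fW_\theta)$. It follows that
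\[ \Pi:=G\alpha_r\subseteq\Sim(\fW_\theta). \]
In the free product, the reflections $grg^{-1}$ with $g\in G$ are distinct, and the product of any two of them has infinite order. We may thus name them $b,s_1,s_2,\ldots$ and identify $W'$ with $W_\infty$.

Define
\[ \Gamma:=\fT_\theta\cup\bigcup_{i\ge1}N'(s_1\cdots s_i)\qquad\text{and}\qquad\Lambda:=\fT_\theta\cup N'(b). \]
An increasing union of biclosed sets is biclosed, so both sets are biclosed by Proposition~\ref{prop_lift}(1). Their union is $\fT_\theta\cup A_\infty$. By Proposition~\ref{prop_lift}(2) and Lemma~\ref{lem_slow}, we have $\gamma_{m+1}\notin\D^m(\Gamma\cup\Lambda)$.

On the other hand, $\gamma_0\in\Lambda$, and $\gamma_k=s_1\cdots s_{k-1}(s_k\alpha_b)$ is a positive combination of $\gamma_{k-1}$ and $s_1\cdots s_{k-1}\alpha_{s_k}\in\Gamma$. So every closed set containing $\Gamma\cup\Lambda$ contains all of the $\gamma_k$.
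\end{proof}

\section{The shadow on the small roots}\label{sec:small}

In this section, we restrict Dyer's formula to a distinguished set of roots, in the same way that \cite{GMM} restricts torsion classes to a distinguished set of modules.

A positive root $\beta$ \emph{dominates} a positive root $\alpha$ if $w\beta<0$ implies $w\alpha<0$ for all $w\in W$. It is \emph{small} if it dominates no positive root other than itself. We use the following standard facts (see \cite{BH} and \cite[\S4.7]{BB}). For distinct positive roots $\alpha,\beta$, one of them dominates the other if and only if $(\alpha,\beta)\ge2$. In that case the dominating root has the greater height, as one sees in the infinite dihedral group $\langle s_\alpha,s_\beta\rangle$.

\begin{example}
In Example~\ref{ex_A2}, the small roots are the dimension vectors of the strings with one or two vertices. The missing root $\gamma$ is not small, because it dominates $\alpha_a$.
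\end{example}

For the rest of the section, $W$ is simply laced. All inner products of roots are then integers. If $\alpha$, $\beta$, and $\alpha+\beta$ are roots, then $(\alpha,\beta)=-1$. The second part of the next lemma is a special case of the bipodality of small roots, due to Dyer and Hohlweg \cite{DH}.

\begin{lemma}\label{lem_small}
Let $\gamma\in\Sigma$.
\begin{enumerate}
\item If $\varepsilon>0$ and $\hgt(\varepsilon)<\hgt(\gamma)$, then $(\varepsilon,\gamma)\le1$.
\item If $\gamma$ is a nonnegative combination of $\alpha,\beta\in\Phi^+\setminus\{\gamma\}$, then $\gamma=\alpha+\beta$ and $\alpha,\beta\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\gamma$ would dominate $\varepsilon$.

(2) Let $\Psi$ be the set of roots in the plane spanned by $\alpha$ and $\beta$. By Theorem~\ref{thm_subgroups}(2), no simple root of $\Psi$ is a nonnegative combination of the others. So $\Psi$ has exactly two simple roots $\varepsilon_1,\varepsilon_2$. The root $\gamma$ is a combination of them with positive integer coefficients. Thus $(\varepsilon_1,\varepsilon_2)\ne0$, and $(\varepsilon_i,\gamma)>0$ for some $i$. If $W_\Psi$ were infinite, we would have $(\varepsilon_i,\gamma)\ge2$, contrary to (1). So $\Psi$ has type $A_2$, and $\gamma=\alpha+\beta$.

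Suppose that $\alpha$ dominates $\varepsilon\ne\alpha$. Then $(\varepsilon,\alpha)\ge2$ and $\hgt(\varepsilon)<\hgt(\gamma)$, so (1) gives $(\varepsilon,\beta)<0$. Hence $s_\beta\varepsilon$ is positive. It is dominated by $s_\beta\alpha=\gamma$, which is a contradiction. So $\alpha$ is small, and by symmetry so is $\beta$.
\end{proof}

Fix $A\subseteq\Phi^+$. Borrowing the terminology for strings in \cite{GMM}, we define the set of \emph{splits} of $\gamma\in\overline A\cap\Sigma$ to be
\[ \Sp(\gamma):=\{\alpha\in\overline A\mid\gamma-\alpha\in\overline A\}. \]
Splits are small by Lemma~\ref{lem_small}.

\begin{lemma}\label{lem_splits}
Let $\gamma\in\overline A\cap\Sigma$.
\begin{enumerate}
\item If $\alpha\in\Sp(\gamma)$, then $s_\alpha\Sp(\gamma-\alpha)\subseteq\Sp(\gamma)$.
\item If $\gamma\notin A$, then $\Sp(\gamma)\cap A\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\beta:=\gamma-\alpha$, and suppose that $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\in\overline A$. We have $(\beta_i,\beta)=1$, and $(\beta_i,\gamma)\le1$ by Lemma~\ref{lem_small}(1). So the two integers $(\beta_i,\alpha)$ are nonpositive. Their sum is $-1$, so we may assume that $(\beta_1,\alpha)=-1$ and $(\beta_2,\alpha)=0$. Then $s_\alpha\beta_1=\alpha+\beta_1$ and $s_\alpha\beta_2=\beta_2$ both lie in $\overline A$, and their sum is $\gamma$.

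(2) If a root $\beta\in\overline A\cap\Sigma$ has no splits, then $\overline A\setminus\{\beta\}$ is closed by Lemma~\ref{lem_small}(2), and so $\beta\in A$. In particular, $\gamma$ has a split. Choose a split $\beta$ of minimal height. If $\beta$ had a split, the proof of (1) would produce a split $\beta_2$ of $\gamma$ of smaller height. So $\beta$ has no splits, and $\beta\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main_3}]
We show by induction on height that, for each $\gamma\in\overline A\cap\Sigma$, there is an $A$-path to $s_\gamma$ whose walls lie in $\Sp(\gamma)\cup\{\gamma\}$. If $\gamma\in A$, a single step suffices.

Otherwise, choose $\alpha\in\Sp(\gamma)\cap A$ by Lemma~\ref{lem_splits}(2), and put $\beta:=\gamma-\alpha=s_\alpha\gamma$. Let $x_0,\ldots,x_k$ be an $A$-path to $s_\beta$ with walls $\delta_i\in\Sp(\beta)\cup\{\beta\}$. The sequence
\[ e,\quad s_\alpha x_0,\quad\ldots,\quad s_\alpha x_k,\quad s_\alpha s_\beta s_\alpha=s_\gamma \]
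has its labels in $A$. Its walls are $\alpha$, the roots $s_\alpha\delta_i$, and $s_\alpha s_\beta\alpha=\beta$. By Lemma~\ref{lem_splits}(1), they all lie in $\Sp(\gamma)\cup\{\gamma\}$, and in particular they are positive. This completes the induction and shows that $\overline A\cap\Sigma\subseteq\D(A)$.

If $\overline{\Gamma\cup\Lambda}$ is biclosed, then it is the join of $\Gamma$ and $\Lambda$, and it contains $\D(\Gamma\cup\Lambda)$ by Lemma~\ref{lem_upper}. The second assertion follows.
\end{proof}

\end{document}
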